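# Which finite gases are exact sources of fat-tailed Tsallis distributions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fat-tailed Tsallis distributions are known to arise from weak contact with a bath of constant negative heat capacity, the standard example being one particle in a scale-invariant well. We determine when a gas of $N$ particles with attractive two-body forces can play this role exactly. If the system-bath interaction is retained, even an ideal gas, whose heat capacity is positive, yields any index $q>1$ compatible with normalization. The coupling potential is unique once its range and energy scale are given. If the bath particles instead attract one another, we prove that for every $q>1$ and every sufficiently short range there is a unique potential giving constant negative heat capacity at all negative energies. Here the range cannot be arbitrary. At fixed $q$, its supremum is $(25/32)^{N/4+O(\ln N)}$ times the size of the container, in every dimension. The constant is set by four-particle clusters.

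## I. INTRODUCTION

Finite heat baths have long been proposed as a mechanical origin of the Tsallis distributions $\exp_q(-\beta H)$, where $\exp_q(x)=[1+(1-q)x]_+^{1/(1-q)}$ [1–3]. Under weak coupling, a bath of constant positive heat capacity gives $q<1$ and a cut-off. Campisi, Zhan and Hänggi showed that constant negative heat capacity gives $q>1$ and a fat tail [4]. They realized such baths by one particle in an attractive power-law well.

Bagci and Oikonomou concluded that negative heat capacity is the only route to fat tails [5]. They associated constant heat capacity with free or harmonically coupled particles, and argued that retaining the interaction energy destroys the $q$-exponential form. They also raised an objection based on equipartition, which Campisi answered [6]. More recent work has solved a strongly coupled harmonic bath [7], singled out power-law densities of states through the zeroth law [8], and obtained fat tails from prescribed ensembles that are not microcanonical [9].

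The exact fat-tailed baths known to us all rest on homogeneity of the Hamiltonian [4, 10]. This device fails for three or more particles with attractive pair forces. In free space, one tightly bound pair lets the other particles go anywhere, so the density of states is infinite. Adding walls breaks the scale invariance. Whether such a gas can be an exact Tsallis bath is therefore a nonlinear inverse problem for the pair potential.

We solve this problem for monotone attractive potentials. Theorem 1 shows that the necessity of negative heat capacity does not survive when the interaction is retained. Theorem 2 constructs exact Tsallis baths of arbitrarily many mutually interacting particles and proves their uniqueness. Theorem 3 shows that the construction is optimal, up to polynomial factors in an exponentially small threshold.

Several ideas are borrowed. Theorem 1 rests on the infinite divisibility of exponential mixtures, due to Goldie and Steutel [11]. Koralov used a low-density fixed point to recover a potential from a pair correlation function [12]; our datum is instead the $N$-body density of states. Minimum spanning trees have served to control clusters in the Mayer expansion [13].

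Section II reduces the question to the distribution of the binding energy. Section III treats the ideal bath, the interacting bath of short range, and the interacting bath of longer range, in that order. Section IV concludes.

## II. MICROCANONICAL APPROACH

The bath consists of $N\ge2$ particles of unit mass in a bounded convex container $\Lambda\subset\mathbb R^D$, with $DN\ge4$. We set $k_B=1$. The total Hamiltonian is

$$H_{\rm tot}=H_S(\mathbf x,\mathbf p)+\sum_{i=1}^N\frac{\mathbf P_i^2}{2}-W ,\qquad H_S\ge0,\quad W\ge 0. \tag{1}$$

As in Refs. [4, 5], we assume the microcanonical ensemble at a total energy $E<0$.

The binding energy $W$ is built from a *well of range $r_0$*. By this we mean a nonincreasing, right-continuous function $w:(0,\infty)\to[0,\infty)$ that is positive exactly for $r<r_0$. We consider two cases:

$$\text{(a)}\quad W=\sum_{j}w(|\mathbf x_1-\mathbf X_j|),\qquad\qquad \text{(b)}\quad W=\sum_{i<j}w(|\mathbf X_i-\mathbf X_j|). \tag{2}$$

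In case (a) the bath is an ideal gas and $-W$ is its interaction with one particle of the system. We keep that particle at least $r_0$ away from the walls. In case (b) the bath particles attract each other, and an external system, if present, is weakly coupled.

Let $L$ be the diameter of $\Lambda$, $a$ its inradius, and $\omega$ the volume of the unit ball. We take $r_0\le L$ and put

$$\gamma=\frac{\omega L^D}{|\Lambda|},\qquad \varphi=\frac{\omega r_0^D}{|\Lambda|}=\gamma\Big(\frac{r_0}{L}\Big)^D .$$

A well is determined by its *profile* $z:[0,\infty)\to[0,1]$, which has $z(0)=1$ and is defined by

$$w(r)>u\iff (r/r_0)^D<z(u). \tag{3}$$

The symbols $\Pr$ and $\langle\cdot\rangle$ refer to independent uniform positions $\mathbf X_i\in\Lambda$. For $\mathbf x\in\Lambda$ and $r\le L$,

$$(r/L)^D\le\Pr(|\mathbf X_1-\mathbf x|<r)\le\gamma\,(r/L)^D. \tag{4}$$

The lower bound follows by shrinking $\Lambda$ towards $\mathbf x$ by the factor $r/L$.

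Integrating out the bath positions and $n$ momentum components, at available energy $-t<0$, gives a constant times

$$J_n(t)=\big\langle (W-t)^{n/2-1};\,W>t\big\rangle .$$

The marginal distribution of the system is thus $p\propto J_{DN}(H_S-E)$. In case (a) this involves no approximation, because the law of $W$ does not depend on $\mathbf x_1$. In case (b) it is the usual weak-coupling formula, and the bath density of states is $\Omega_B(-t)\propto J_{DN}(t)$.

Fix $q>1$ and an energy $\epsilon>0$, and define

$$\kappa=\frac1{q-1},\qquad \alpha=\kappa+\frac{DN}{2}-1>1 .$$

We call $w$ a *Tsallis well* if $J_{DN}(t)$ is a positive multiple of $(\epsilon+t)^{-\kappa}$ for all $t>0$. This is precisely the condition under which, for all $E<0$ and all values of $H_S\ge0$,

$$p(\mathbf x,\mathbf p)\propto\exp_q(-\beta H_S),\qquad \beta^{-1}=(q-1)(\epsilon-E). \tag{5}$$

Throughout, Eq. (5) is asserted for those systems for which it is normalizable.

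**Lemma 1.** *A well is a Tsallis well if and only if*

$$\Pr(W>u)=\tau(u):=\theta\,(1+u/\epsilon)^{-\alpha}\qquad\text{for all } u\ge0, \tag{6}$$

*where $\theta=\Pr(W>0)$.*

*Proof.* Put $n=DN$. Sufficiency follows from the beta integral

$$\int_t^\infty (u-t)^{n/2-1}(\epsilon+u)^{-\alpha-1}du=B\big(\tfrac n2,\alpha+1-\tfrac n2\big)\,(\epsilon+t)^{n/2-\alpha-1}. \tag{7}$$

Conversely, Tonelli's theorem gives

$$\int_0^\infty t^{s-1}J_n(t)\,dt=B(s,n/2)\,\big\langle W^{s+n/2-1};W>0\big\rangle .$$

For a Tsallis well the left side is finite when $0<s<\kappa$. Hence $J_n$ determines the Mellin transform of the law of $W$ on an interval, and by analyticity on a strip. It therefore determines that law on $(0,\infty)$. Comparison with Eq. (7) gives Eq. (6). ∎

The counterpart of this lemma for positive heat capacity appears in Ref. [14].

In case (b), a Tsallis well has two further consequences.

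First, the temperature obtained from the density of states is $(\epsilon-E)/\kappa$, so the heat capacity is $C_B^\Omega=-\kappa$. For $\kappa>1$ the phase-space volume $\Phi_B$ is finite as well, and it gives $T^\Phi=(\epsilon-E)/(\kappa-1)$ and $C_B^\Phi=1-\kappa$.

Second, the isolated gas is a bath for its own particles, and here no weak-coupling assumption is needed. Let $K$ be the kinetic energy of any $n_S<DN$ of its momentum components. Equation (7) with $n=DN-n_S$ shows that their joint density is exactly

$$p\propto(\epsilon-E+K)^{-\kappa-n_S/2}. \tag{8}$$

This is always normalizable. For $\kappa>1$ it gives each squared momentum component the mean $T^\Phi$. Equipartition therefore holds, in agreement with Ref. [6].

Changing $\epsilon$ only rescales $w$, so we set $\epsilon=1$ in all proofs.

## III. FINITE GASES AND TSALLIS DISTRIBUTIONS

### a. Case of an ideal bath

The bath on its own now has the constant positive heat capacity $C_B^\Omega=DN/2-1$.

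**Theorem 1.** *In case (a), for every $q>1$, every $\epsilon>0$ and every range with $\varphi<1$, there is exactly one Tsallis well. It is real analytic on $(0,r_0)$. With this coupling, Eq. (5) holds exactly, with the full interaction energy included.*

*Proof.* The $N$ terms of $W$ are independent. Their common law $\nu$ satisfies $\nu(\{0\})=1-\varphi$ and $\nu((u,\infty))=\varphi z(u)$. In particular $\theta=1-(1-\varphi)^N$.

Let $g$ be the gamma density of shape $\alpha$ and unit rate, so that $(1+u)^{-\alpha}=\int_0^\infty e^{-\lambda u}g(\lambda)\,d\lambda$. Equation (6) then says that the Laplace transform of $\nu$ is $\psi^{1/N}$, where

$$\psi(s)=1-\theta+\theta\int_0^\infty\frac{\lambda\,g(\lambda)}{\lambda+s}\,d\lambda .$$

This proves uniqueness.

For existence we use the characterization of Stieltjes functions [15, Ch. 7]. Suppose a function is nonnegative on $(0,\infty)$, holomorphic on $\mathbb C\setminus(-\infty,0]$, and has nonpositive imaginary part for $\operatorname{Im}s>0$. Then it has the form

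$$\frac{A_0}{s}+A_1+\int_{(0,\infty)}\frac{\sigma(d\lambda)}{\lambda+s},$$

with $A_0,A_1\ge0$ and a positive measure $\sigma$.

Since $\operatorname{Im}\psi<0$ for $\operatorname{Im}s>0$, the principal root $\psi^{1/N}$ has these properties. Its limits at $0$ and $\infty$ are $1$ and $1-\varphi$, so $A_0=0$ and $A_1=1-\varphi$. Thus $\psi^{1/N}$ is the Laplace transform of an atom $1-\varphi$ at zero plus the density $f(u)=\int e^{-\lambda u}\sigma(d\lambda)$. This density is positive and analytic, and has mass $\varphi$. The profile $z(u)=\varphi^{-1}\int_u^\infty f$ defines the required well, which is analytic by the inverse function theorem. ∎

This does not conflict with the weak-coupling statement of Ref. [5]. On the energy shell $W\ge H_S-E$, so the interaction is never negligible. The theorem shows that the sign of the bath's own heat capacity does not decide whether the tail is fat.

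### b. Case of an interacting bath with short range

From now on $W$ is given by case (b), and its $M=N(N-1)/2$ terms are dependent. The following constant governs both existence and non-existence:

$$\rho=\sqrt{32/25}=1.1313\ldots$$

**Theorem 2.** *Let $q>1$ and $\epsilon>0$. Suppose that $r_0\le a/(4D)$ and*

$$\boxed{\ \varphi\le\frac{\rho^{-\alpha}}{64\,\alpha N^3}\ } \tag{9}$$

*Then there is exactly one Tsallis well of range $r_0$. It is continuous and locally Lipschitz on $(0,\infty)$. On $(0,r_0]$ it is strictly decreasing and satisfies*

$$\tfrac14\,(r_0/r)^D\le\big(1+w(r)/\epsilon\big)^\alpha\le2\,(r_0/r)^D. \tag{10}$$

We first separate configurations with one interacting pair from the rest. Let $\mathcal C$ be the event that at least two pairs are closer than $r_0$, and put

$$G(u)=\Pr(W>u,\ \mathcal C).$$

For $0\le\zeta\le1$, let $Q(\zeta)$ be the probability that exactly one pair is closer than $r_0$ and that its distance $r$ obeys $(r/r_0)^D<\zeta$. Equation (6) becomes

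$$Q(z(u))+G(u)=\tau(u). \tag{11}$$

The function $Q$ and the number $\theta=Q(1)+\Pr(\mathcal C)$ depend on the well only through $r_0$. We call the range *dilute* if $r_0\le a/(4D)$ and $M\varphi\le1/3$.

**Lemma 2.** *For a dilute range, $Q$ is Lipschitz and*

$$\tfrac12M\varphi\le Q'\le M\varphi\ \text{ a.e.},\qquad \tfrac12M\varphi\le\theta\le M\varphi. \tag{12}$$

*In particular, $d\ln Q/d\ln\zeta\ge1/2$ a.e.*

*Proof.* A given pair has $(r/r_0)^D$ in an interval $I\subset[0,1]$ with probability at most $\varphi|I|$. This gives the upper bounds.

For the lower bounds, shrink $\Lambda$ towards its incentre by the factor $1-r_0/a$. The resulting set is at least $r_0$ from the walls, and it has volume fraction at least $1-Dr_0/a\ge3/4$. If $\mathbf X_1$ lies in this set, the conditional probability of the above event for the pair $(1,2)$ is exactly $\varphi|I|$. Given $\mathbf X_1$ and $\mathbf X_2$, no other pair is closer than $r_0$ with probability at least $1-M\varphi\ge2/3$. Multiply these factors and sum over the $M$ pairs. ∎

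The next lemma controls how $G$ depends on the well and on $u$.

**Lemma 3.** *(i) If two wells of range $r_0$ satisfy $|\ln z-\ln\tilde z|\le d$ everywhere, then $e^{-Nd}G\le\tilde G\le e^{Nd}G$.*

*(ii) If $b>0$ and $(1+u)^bz(u)$ is nondecreasing, then $(1+u)^{bN}G(u)$ is nondecreasing.*

*Proof.* Place the origin in $\Lambda$. For $0<\lambda\le1$, the map $\mathbf X\mapsto\lambda\mathbf X$ sends $\Lambda^N$ into itself and $\mathcal C$ into itself. It multiplies volumes by $\lambda^{DN}$.

(i) Take $\lambda^D=e^{-d}$. Equation (3) gives $\tilde w(\lambda r)\ge w(r)$, so $\tilde W(\lambda\mathbf X)\ge W(\mathbf X)$. Hence $\tilde G\ge e^{-Nd}G$. Now exchange the two wells.

(ii) Take $t\ge1$ and $\lambda^D=t^{-b}$. By hypothesis, $z(t(1+u)-1)\ge t^{-b}z(u)$. Equation (3) then gives $1+w(\lambda r)\ge t\,(1+w(r))$ for $r<r_0$. Summing over the interacting pairs yields $1+W(\lambda\mathbf X)\ge t\,(1+W(\mathbf X))$ on $\mathcal C$. Therefore $G(t(1+u)-1)\ge t^{-bN}G(u)$. ∎

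The main estimate shows that clusters contribute little to Eq. (11). Part (i) is uniform over the whole tail. Part (ii) is needed for Theorem 3.

**Lemma 4.** *Let the range be dilute, and suppose $z(u)\le2(1+u)^{-\alpha}$ for all $u\ge0$.*

*(i) If $\eta:=2\alpha M\varphi\rho^\alpha\le1/4$, then $G(u)\le16\,\eta\,\tau(u)$ for all $u\ge0$.*

*(ii) If $16M\varphi^{1/6}\le1/65$, then $G(u)\le\tau(u)/2$ whenever $(1+u)^\alpha\le\varphi^{-2}$.*

*Proof.* Go through the pairs closer than $r_0$ in order of increasing distance, and keep a pair unless it closes a cycle with those already kept. This is Kruskal's construction of the minimum spanning forest. On $\mathcal C$ it produces $m\ge2$ edges, with lengths $\ell_1\le\dots\le\ell_m$. Put

$$\zeta_j=(\ell_j/r_0)^D,\qquad y_j=1+w(\ell_j),\qquad M_i=i(i+1)/2 .$$

The hypothesis on $z$ gives $y_j^\alpha\le2/\zeta_j$.

*Bounding $W$ by the forest.* Suppose exactly $i$ forest edges have $w>t$. Every pair with $w>t$ then lies within a component formed by those $i$ edges, so there are at most $M_i=1+\dots+i$ such pairs. Integrating over $t$, and setting $y_{m+1}=1$, we obtain

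$$W\le U:=\sum_{j=1}^m j\,(y_j-1)=\sum_{i=1}^mM_i\,(y_i-y_{i+1}). \tag{13}$$

Consider the $m$ vectors whose first $i$ entries equal $1+U/M_i$ and whose remaining entries equal $1$. The vector $(y_1,\dots,y_m)$ is their convex combination with weights $M_i(y_i-y_{i+1})/U$. Since $\sum_j\ln y_j$ is concave, some $i\le m$ satisfies

$$\prod_{j=1}^m y_j\ge(1+W/M_i)^i. \tag{14}$$

Elementary maximization gives

$$c_i:=\max_{y\ge1}\frac{1+M_i(y-1)}{y^i}=\frac{i+2}{2}\Big(\frac{i+1}{i+2}\Big)^{i},$$

with the maximum attained at $y=(i+2)/(i+1)$. The first six values are

$$1,\quad \tfrac98,\quad \tfrac{32}{25},\quad \tfrac{625}{432},\quad \tfrac{3888}{2401},\quad \tfrac{117649}{65536}.$$

Each obeys $c_i\le\rho^{i-1}$, with equality for $i=1$ and $i=3$. For $i\ge6$ we have $c_{i+1}/c_i\le(i+3)/(i+2)\le9/8<\rho$, because $(1+1/(i+1))^i$ increases with $i$. Hence $c_i\le\rho^{i-1}$ for every $i$.

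We now have three bounds:

$$1+W\le M_my_1,\qquad 1+W\le\rho^{m-1}\prod_jy_j,\qquad (1+W)^{2/(m+1)}\le\prod_jy_j. \tag{15}$$

The first follows from Eq. (13). The second follows from Eq. (14) and the bound on $c_i$. The third follows from Eq. (14) and Bernoulli's inequality $(1+W/M_i)^{M_i}\ge1+W$.

Finally, for any fixed forest with $m$ edges, the joint law of its variables $\zeta_j$ on $(0,1)^m$ is at most $\varphi^m$ times Lebesgue measure. To see this, integrate out one leaf at a time, extending its domain to $\mathbb R^D$.

*Proof of (i).* Multiply the first bound in Eq. (15) by the $(\alpha-1)$th power of the second. The event $W>u$ then forces

$$\zeta_1<2M_m\,\rho^{\alpha(m-1)}(1+u)^{-\alpha}\prod_{j=2}^m(2/\zeta_j)^{1-1/\alpha}.$$

Integrate over $\zeta_1$ first, and then use $\int_0^1(2/\zeta)^{1-1/\alpha}d\zeta\le2\alpha$. There are at most $M^m/(m-1)!$ forests with $m$ edges and a marked shortest edge. Hence

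$$G(u)\le2M\varphi\,(1+u)^{-\alpha}\sum_{m\ge2}\frac{M_m}{(m-1)!}\,\eta^{m-1}.$$

Since $M_m/(m-1)!\le3$, the sum is at most $3\eta/(1-\eta)\le4\eta$. Equation (12) gives the claim.

*Proof of (ii).* Put $A=(1+u)^\alpha$. By the third bound in Eq. (15), $W>u$ forces $\prod_j(2/\zeta_j)>A^{2/(m+1)}$. Apply Markov's inequality with exponent $7/8$. We have $\int_0^1(2/\zeta)^{7/8}d\zeta\le16$, at most $M^m$ forests with $m$ edges, and $\tau(u)\ge M\varphi/(2A)$. Therefore

$$\frac{G(u)}{\tau(u)}\le32\sum_{m\ge2}(16M\varphi)^{m-1}A^{1-\frac{7}{4(m+1)}}\le32\sum_{m\ge2}\big(16M\varphi^{1/6}\big)^{m-1}\le\frac12 .$$

The middle step uses $A\le\varphi^{-2}$ and the inequality $m-3+\frac{7}{2(m+1)}\ge\frac{m-1}{6}$, valid for $m\ge2$. ∎

*Proof of Theorem 2.* Under Eq. (9) the range is dilute and $\eta\le1/(64N)$. By Lemma 4(i), every well with $z\le2(1+u)^{-\alpha}$ satisfies

$$G\le\frac{\tau}{4N},\qquad\text{and hence}\qquad \tfrac78\,\tau\le F\le\tau\quad\text{for } F:=\tau-G. \tag{16}$$

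Let $\mathcal Z$ be the set of continuous nonincreasing functions $z$ with $z(0)=1$ such that

$$\tfrac14(1+u)^{-\alpha}\le z(u)\le2(1+u)^{-\alpha},\qquad (1+u)^{3\alpha}z(u)\ \text{is nondecreasing}.$$

Each such function is the profile of a well. The set contains $(1+u)^{-\alpha}$ and is complete in the metric $d(z,\tilde z)=\sup_u|\ln z-\ln\tilde z|$. Equation (11) is the fixed-point equation of the map

$$\mathcal Tz=Q^{-1}\circ F .$$

*The map preserves $\mathcal Z$.* The function $G$ is nonincreasing, while $(1+u)^{3\alpha N}G$ is nondecreasing by Lemma 3(ii). So $G$ is locally Lipschitz, with $0\le-G'\le3\alpha NG/(1+u)$ a.e. Together with Eq. (16), this gives

$$\frac{\alpha\,\tau}{4(1+u)}\le-F'\le\frac{\alpha\,\tau}{1+u}. \tag{17}$$

Moreover, $F(0)=\theta-\Pr(\mathcal C)=Q(1)$. Thus $\mathcal Tz$ is well defined, continuous and strictly decreasing, and it equals $1$ at $u=0$. Lemma 2 and Eqs. (16) and (17) yield

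$$\tfrac7{16}(1+u)^{-\alpha}\le\mathcal Tz\le2(1+u)^{-\alpha},\qquad -(\ln\mathcal Tz)'\le-\frac{2F'}{F}\le\frac{16}{7}\,\frac{\alpha}{1+u}.$$

Hence $\mathcal Tz\in\mathcal Z$.

*The map is a contraction.* Write $d=d(z,\tilde z)$. Lemma 3(i) and Eq. (16) give

$$|F-\tilde F|\le Nd\,\max(G,\tilde G)\le d\,\tau/4 .$$

It follows that $|\ln F-\ln\tilde F|\le2d/7$. By Lemma 2,

$$d(\mathcal Tz,\mathcal T\tilde z)\le\tfrac47\,d(z,\tilde z). \tag{18}$$

Banach's theorem now provides a fixed point, which is a Tsallis well by Lemma 1. Membership in $\mathcal Z$ gives Eq. (10). By Eqs. (12) and (17), $-z'$ is locally bounded away from zero. This gives the stated regularity of $w$.

*Uniqueness among all wells.* Let $\tilde z$ be the profile of any Tsallis well of range $r_0$. Equation (11) gives $Q(\tilde z)\le\tau$, so $\tilde z\le2(1+u)^{-\alpha}$. Equation (16) then applies and gives $\tilde z\ge\frac7{16}(1+u)^{-\alpha}$. Thus $\tilde z$ is at finite distance from our fixed point. The derivation of Eq. (18) used only Lemmas 2 and 3(i) and Eq. (16), so it applies to this pair. The distance is therefore zero. ∎

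The proof is constructive, since the iterates of $\mathcal T$ converge geometrically.

The result is also stable under smoothing. For any $\lambda<1$, mollifying in $\ln r$ gives a $C^\infty$ potential with $w(r/\lambda)\le\tilde w(r)\le w(\lambda r)$. The shrinking argument of Lemma 3 then confines $\Pr(\tilde W>u)/\Pr(W>u)$ to $[\lambda^{DN},\lambda^{-DN}]$. The same bounds hold for $\tilde\Omega_B/\Omega_B$, because for $n>2$

$$J_n(t)=\Big(\frac n2-1\Big)\int_t^\infty(u-t)^{n/2-2}\Pr(W>u)\,du .$$

Potentials that are smooth for $r>0$ therefore reproduce Eq. (5) to any prescribed relative accuracy, uniformly over the whole tail.

### c. Case of an interacting bath with longer range

The factor $\rho^{-\alpha}$ in Eq. (9) cannot be improved. Put $\Gamma=2^D\gamma$.

**Theorem 3.** *There are constants $c>0$ and $N_0$, depending only on $D$ and the shape of $\Lambda$, with the following property. Let $N\ge4$, and suppose that $N\ge N_0$ or $\varphi\le cN^{-12}$. If a Tsallis well of range $r_0$ exists for given $q>1$ and $\epsilon>0$, then*

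$$\boxed{\ \varphi\le6\,\Gamma^{3/2}N\,\rho^{-\alpha}\ } \tag{19}$$

*Proof.* Let $2\le k\le N$ and $R=r_0z(u)^{1/D}$. If $\mathbf X_2,\dots,\mathbf X_k$ all lie within $R/2$ of $\mathbf X_1$, every pair among these $k$ particles has $w>u$. Equations (4) and (6) therefore give

$$\tau\Big(\tfrac{k(k-1)}2\,u\Big)\ge\Big(\frac{\varphi\,z(u)}{\Gamma}\Big)^{k-1}. \tag{20}$$

*Step 1: the case $\varphi\le cN^{-12}$.* Choose $c$ so small that this inequality implies

$$r_0\le\frac a{4D},\qquad 16M\varphi^{1/6}\le\frac1{65},\qquad 64\,\Gamma^3M\varphi^{1/5}<1. \tag{21}$$

The range is then dilute, and $Q(z)\le\tau$ gives $z\le2(1+u)^{-\alpha}$. Put

$$y=\min\{5/4,\ \varphi^{-2/\alpha}\},\qquad u=y-1 .$$

Lemma 4(ii) and Eq. (11) give $Q(z(u))\ge\tau(u)/2$. By Eq. (12), it follows that $z(u)\ge y^{-\alpha}/4$. Insert this into Eq. (20) with $k=4$, and use $\theta\le M\varphi$. The result is

$$\varphi^2\le64\,\Gamma^3M\Big(\frac{y^3}{6y-5}\Big)^{\alpha}. \tag{22}$$

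On $[1,5/4]$ we have $6y-5\ge y^{41/10}$. Indeed, the right side is convex, and the inequality holds at both endpoints.

If $y<5/4$, then $y^\alpha=\varphi^{-2}$, and Eq. (22) gives $\varphi^2\le64\,\Gamma^3M\varphi^{11/5}$. This contradicts Eq. (21). Hence $y=5/4$, where $y^3/(6y-5)=25/32=\rho^{-2}$. Since $8\sqrt M\le6N$, Eq. (22) gives Eq. (19).

*Step 2: for large $N$, every Tsallis well has $\varphi\le cN^{-12}$.* Let $N\ge\max\{42,8\gamma\}$, so that $\alpha>20$. Put $V=\alpha W$, $Y_{ij}=\alpha w(|\mathbf X_i-\mathbf X_j|)$ and $Y=Y_{12}$. Equation (6) gives

$$\langle V^j\rangle=\frac{\theta\,j!\,\alpha^j}{(\alpha-1)\cdots(\alpha-j)},\qquad j=1,2,3.$$

Consequently,

$$\langle V\rangle\le2\theta,\qquad \langle V^2\rangle\ge2\max\{\theta,\langle V\rangle^2\},\qquad \langle V^3\rangle\le9\theta .$$

Expand $\langle V^2\rangle$ into products of two pair terms. Disjoint pairs are independent, so together they contribute at most $\langle V\rangle^2$.

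By Eq. (4), applied to the level sets of $w$, the conditional mean of $Y$ given $\mathbf X_1$ is at most $\gamma\langle Y\rangle$. Hence $\langle Y_{12}Y_{13}\rangle\le\gamma\langle Y\rangle^2$. There are $2M(N-2)$ terms in which the two pairs share exactly one particle. Together they contribute at most $(4\gamma/N)\langle V\rangle^2\le\langle V\rangle^2/2$. We conclude that

$$M\langle Y^2\rangle\ge\langle V^2\rangle-\tfrac32\langle V\rangle^2\ge\theta/2 .$$

We also have $M\langle Y\rangle\le2\theta$ and $M\langle Y^3\rangle\le\langle V^3\rangle\le9\theta$. The event $Y\le1/8$ thus contributes at most $\theta/4$ to $M\langle Y^2\rangle$. Hölder's inequality on the complementary event gives

$$\theta/4\le(9\theta)^{2/3}\big[M\Pr(Y>1/8)\big]^{1/3}.$$

With $u_0=1/(8\alpha)$, it follows that

$$\varphi\,z(u_0)\ge\Pr(Y>1/8)\ge\frac{\theta}{5184\,M}.$$

Now use Eq. (20) with $u=u_0$ and $k=\lfloor\sqrt N\rfloor$. The argument of $\tau$ is $k(k-1)/(16\alpha)\le1$. Since $\ln(1+x)\ge x/2$ on $[0,1]$, the left side of Eq. (20) is at most $e^{-k(k-1)/32}$. Hence $\theta\le5184\,\Gamma Me^{-k/32}$.

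Finally, Eq. (4) gives $\theta\ge\varphi/\gamma$. Therefore

$$\varphi\le5184\,\gamma\,\Gamma M\,e^{-\lfloor\sqrt N\rfloor/32}.$$

The right side is independent of $q$, and it is below $cN^{-12}$ for all $N$ beyond some $N_0$. Step 1 then applies. ∎

Let $r_c$ be the supremum of the ranges of Tsallis wells. For fixed $q$ we have $\alpha=DN/2+O(1)$. Equations (9) and (19) then give, as $N\to\infty$,

$$\boxed{\ \frac{r_c}{L}=\Big(\frac{25}{32}\Big)^{N/4+O(\ln N)}\ } \tag{23}$$

The exponential rate is independent of $q$, of the dimension, and of the shape of the container.

The proofs also identify the obstruction. Equation (6) forces single pairs to reach binding energy $\epsilon/4$ with a certain probability. Four particles at that mutual separation bind with energy $3\epsilon/2$. Once the range exceeds the threshold, such clusters alone are more probable than the Tsallis law allows. The bound $c_i\le\rho^{i-1}$ shows that no other cluster imposes a stronger exponential restriction.

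## IV. CONCLUSIONS

Exact fat-tailed Tsallis distributions do originate from finite baths of many particles with two-body forces. Scale invariance is not needed. If the system-bath interaction is retained, an ideal gas of positive heat capacity suffices, and the coupling may have any range that fits in the container.

A bath of mutually attracting particles can also have exactly constant negative heat capacity, for every $q>1$. Its own momenta then follow Eq. (8), and equipartition holds whenever the mean kinetic energy is finite. The index is a property of the force law: by Eq. (10), the potential diverges as $r^{-D/\alpha}$ with $\alpha=1/(q-1)+DN/2-1$.

Such a bath requires a potential tuned to $N$, with an exponentially small range. In particular, Eq. (23) excludes a thermodynamic limit at fixed density and fixed range, even if the shape of the well is chosen anew for each $N$.

These statements have definite limits. They concern the microcanonical measure, and ergodicity is assumed rather than proved. Theorem 3 concerns monotone attractive potentials, with the Tsallis form required at every negative energy. We have not optimized $c$ or $N_0$, and the $N_0$ supplied by the proof is very large. For $N<N_0$, ranges with $\varphi>cN^{-12}$ that are not covered by Theorem 2 remain undecided.
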